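# The Size of the Weakly Nonlinear Regime for Random Walks on Complex Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

In a nonlinear random walk, the probability of stepping to a node is weighted by $\exp(\alpha p_i)$, where $p_i$ is the current occupation of that node. Skardal and Adhikari showed that on a primitive network the walk has a globally attracting stationary state when $|\alpha|$ is small enough, and asked how large this weakly nonlinear regime is. The range in their proof can be exponentially small in the number of nodes $N$, and on weighted networks arbitrarily small. We determine the worst-case size of the regime up to a constant factor. On every primitive network, directed or not and with arbitrary weights, the stationary state is unique and globally exponentially stable for $|\alpha|\le 1/(20N)$. The same holds for $|\alpha|\le 1/(21\log_2(16\tau/p_{\min}))$, where $\tau$ and $p_{\min}$ are the mixing time and the smallest stationary probability of the linear walk. Both results extend to all log-Lipschitz bias functions. Both are optimal up to a constant factor: for all large $N$ we construct unweighted directed networks with at most $N$ nodes that have several stationary states at $\alpha=33/N$, and others that have a period-two orbit at $\alpha=-33/N$.

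## 1 Introduction

Random walks are a basic model of transport through a network. With fixed transition probabilities and a primitive network, the distribution of walkers converges to a unique stationary state, however slowly the network mixes. If the walkers respond to how crowded their possible destinations are, the walk becomes a nonlinear Markov chain [10], and convergence can fail.

Skardal and Adhikari [15] studied such walks with destination $i$ weighted by $\exp(\alpha p_i)$. Their main theorem gives a unique, globally attracting stationary state on a primitive network for sufficiently small $|\alpha|$. For stronger bias they observed period-doubling and multistability. Later work found quasi-periodic motion on directed networks [16] and chaos for non-monotonic bias [3], and analyzed the linear stability of the uniform state on regular networks [17]. The first question posed at the end of [15] is how the size of the weakly nonlinear regime depends on the network.

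The proof in [15] is a contraction argument. If all entries of the $n$-step matrix of the linear walk are at least $\epsilon$, it asks that $|\alpha|<N\epsilon/(2n)$, and then reduces $|\alpha|$ by an unspecified amount to discard higher-order terms. Already on an odd cycle this range is exponentially small in $N$. General ergodicity criteria for nonlinear Markov chains are due to Butkovsky [2] and Shchegolev [13], with further developments in [14] and [9]. The criteria of [2, 9, 13] require the sensitivity of a block of steps to be dominated by the overlap that the block produces. Checking this by adding up one-step sensitivities gives a range of bias of the order of the inverse mixing time. Relative entropy gives Lyapunov functions for chains of Gibbs type or with slow adaptation [1], but a walk on a general directed network has neither structure.

The perturbation theory of linear chains suggests that mixing should matter much less. O'Cinneide [12] showed that small relative errors in the transition probabilities are amplified in the stationary vector by a factor of only $\mathcal O(N)$; see also [18]. This can be used to obtain uniqueness of the stationary state for $|\alpha|$ of order $1/N$. However, it compares only stationary vectors, and so it cannot exclude periodic, quasi-periodic or chaotic orbits.

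In this paper we prove global exponential stability whenever

$$|\alpha|\le\max\left\{\frac1{20N},\ \frac1{21\log_2(16\tau/p_{\min})}\right\}.\tag{1.1}$$

The first term does not depend on the links or their weights, and the second depends on the mixing time only through its logarithm. We also show that neither term can be improved by more than a constant factor. The proof uses a quadratic functional of two independent walkers, whose increments measure how often one walker steps onto a node occupied by the other. Controlling a quadratic nonlinearity in this way is an idea borrowed from Glimm's interaction potential for conservation laws [7].

In Sec. 2 we define the model. In Sec. 3 we prove an inequality for pairs of linear walkers. In Sec. 4 we use it to establish Eq. (1.1). In Sec. 5 we construct the networks that show optimality, and in Sec. 6 we discuss what remains open. The results we quote are stated in Appendix A.

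## 2 Nonlinear Random Walks

Consider a network of $N\ge2$ nodes in which the link $j\to i$ has weight $a_{ij}\ge0$. We assume that $A=(a_{ij})$ is primitive, meaning that some power of $A$ is strictly positive. We do not assume that $A$ is symmetric. Let $\Omega$ be the set of probability vectors in $\mathbb R^N$ and $\mathbf e_i$ the $i$th unit vector. Transition matrices are column stochastic. Absolute values of vectors and inequalities between vectors are taken entrywise.

**Definition (Nonlinear Random Walks).** Let $f_{ij}:[0,1]\to(0,\infty)$ satisfy $|\ln f_{ij}(x)-\ln f_{ij}(y)|\le L|x-y|$ for all $x,y$. The nonlinear random walk with bias strength $L$ is

$$\mathbf p(t+1)=\Pi(\mathbf p(t))\,\mathbf p(t),\qquad \pi_{ij}(\mathbf p)=\frac{a_{ij}f_{ij}(p_i)}{\sum_l a_{lj}f_{lj}(p_l)}.\tag{2.1}$$

**Remark.** The walk of [15] is the case $f_{ij}(x)=e^{\alpha x}$, for which $L=|\alpha|$. We call this *exponential bias*. In general the functions $f_{ij}$ need not be monotonic and may differ from link to link. Throughout we write $\beta=Le^{2L}$.

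By the *linear walk* we mean the matrix $\Pi^{(0)}$ obtained by setting every $p_i=0$ in $\pi_{ij}(\mathbf p)$. For exponential bias it is the unbiased walk. Let $p_{\min}$ be the smallest entry of its stationary vector. Its mixing time $\tau$ is the least $s\ge1$ such that $\|(\Pi^{(0)})^s(\mathbf e_i-\mathbf e_j)\|_1\le1$ for all $i,j$.

**Definition (Global Exponential Stability).** The walk is globally exponentially stable if there are a fixed point $\mathbf p^*\in\Omega$ and constants $C<\infty$ and $\rho<1$ such that

$$\|\mathbf p(t)-\mathbf p^*\|_1\le C\rho^t\|\mathbf p(0)-\mathbf p^*\|_1\tag{2.2}$$

for all $\mathbf p(0)\in\Omega$ and $t\ge0$.

In this case $\mathbf p^*$ is the only stationary state. At least one fixed point exists for every $L$, by Brouwer's theorem. Every fixed point $\mathbf p^*$ is strictly positive, because it is the stationary vector of the primitive matrix $\Pi(\mathbf p^*)$.

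## 3 Interaction of a Pair of Random Walkers

In this section $P$ is an arbitrary primitive transition matrix with stationary vector $\mathbf u$. For a node $k$ and a vector $\mathbf z$ whose entries sum to zero, define the seminorm

$$\|\mathbf z\|_{(k)}=\frac1{u_k}\sum_{s=0}^\infty\big|[P^s\mathbf z]_k\big|.$$

The series converges because $P$ is primitive. Separating its first term gives

$$\|\mathbf z\|_{(k)}=\frac{|z_k|}{u_k}+\|P\mathbf z\|_{(k)}.\tag{3.1}$$

Thus $d_k(i,l)=\|\mathbf e_i-\mathbf e_l\|_{(k)}$ is a pseudometric on the nodes. We set

$$D(P)=\max_{k,i,l}d_k(i,l),\qquad \ell_k(i,j)=\sum_lP_{lj}\,d_k(i,l),\qquad R_k(\mathbf y,\mathbf w)=\sum_{i,j}P_{ij}\,\ell_k(i,j)\,y_jw_i .$$

The length $\ell_k(i,j)$ bounds the cumulative relative effect on node $k$ of forcing a walker at $j$ to step to $i$. The form $R_k$ therefore controls the effect of a bias, as the first lemma shows.

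**Lemma 1.** *Let $Q_{ij}=P_{ij}e^{x_{ij}}/Z_j$, where $Z_j=\sum_lP_{lj}e^{x_{lj}}$ and $|x_{ij}|\le Lw_i$ for some $\mathbf w\in[0,1]^N$. Let $\mathbf y\in\mathbb R^N$ and $\mathbf r=(Q-P)\mathbf y$. Then*

$$\|\mathbf r\|_{(k)}\le\beta R_k(|\mathbf y|,\mathbf w).\tag{3.2}$$

*Moreover, if $|g(i)-g(l)|\le c\,d_k(i,l)$ for all $i,l$, then $|\sum_ig(i)r_i|\le c\beta R_k(|\mathbf y|,\mathbf w)$.*

*Proof.* For each $j$ we have

$$\sum_iP_{ij}\frac{e^{x_{ij}}-1}{Z_j}(\mathbf e_i-P\mathbf e_j)=Q\mathbf e_j-\frac{1}{Z_j}P\mathbf e_j-\frac{Z_j-1}{Z_j}P\mathbf e_j=(Q-P)\mathbf e_j .$$

Since $\mathbf e_i-P\mathbf e_j=\sum_lP_{lj}(\mathbf e_i-\mathbf e_l)$, it follows that

$$\mathbf r=\sum_{i,j,l}y_jP_{ij}P_{lj}\,\frac{e^{x_{ij}}-1}{Z_j}\,(\mathbf e_i-\mathbf e_l).$$

Here $Z_j\ge e^{-L}$ and $|e^{x_{ij}}-1|\le Le^Lw_i$, so the fraction is at most $\beta w_i$ in absolute value. Both claims now follow from the triangle inequality. ∎

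The distances $d_k$ can be arbitrarily large. Our estimates will depend only on the number of scales that they occupy.

**Definition (Scales).** Let $m\ge1$. We say that $P$ *has $m$ scales* if for each $k$ there are numbers $\lambda_1,\dots,\lambda_m\ge0$, not necessarily distinct, such that for all $i,l$

$$d_k(i,l)\le1+\sum_{r:\ \lambda_r\le d_k(i,l)}\lambda_r .\tag{3.3}$$

**Lemma 2.** *The matrix $P$ has $N-1$ scales. It also has $m$ scales for every integer $m\ge1$ with $2^m>D(P)$.*

*Proof.* Take a minimum spanning tree of the complete graph on the nodes with edge lengths $d_k$, and let $\lambda_1,\dots,\lambda_{N-1}$ be the lengths of its edges. Every edge on the tree path from $i$ to $l$ has length at most $d_k(i,l)$, since otherwise exchanging it for $\{i,l\}$ would give a shorter tree. The triangle inequality along this path gives Eq. (3.3).

For the second claim take $\lambda_r=2^{r-1}$. If $d_k(i,l)<1$ there is nothing to prove. Otherwise $2^{s-1}\le d_k(i,l)<2^s$ for some $1\le s\le m$, and the right-hand side of Eq. (3.3) equals $2^s$. ∎

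We now construct the interaction functional.

**Lemma 3.** *Suppose that $P$ has $m$ scales, and let $\sigma=2m$. For each $k$ there is a bilinear form $V$ on $\mathbb R^N$ such that $V$ and the bilinear form*

$$\Gamma(\mathbf y,\mathbf w)=V(P\mathbf y,P\mathbf w)-V(\mathbf y,\mathbf w)+\frac{\sigma}{u_k}\Big([P\mathbf y]_k\sum_iw_i+w_k\sum_jy_j\Big)\tag{3.4}$$

*have the following properties.*

1. *$V(\mathbf e_j,\mathbf e_i)$ is $\sigma$-Lipschitz with respect to $d_k$ in each of $j$ and $i$.*
2. *$\Gamma(\mathbf e_j,\mathbf e_i)\ge0$ and $\Gamma(\mathbf e_j,\mathbf e_i)\ge P_{ij}(\ell_k(i,j)-1)$ for all $i,j$.*
3. *$\Gamma(\mathbf u,\mathbf u)=2\sigma$.*

*Proof.* Write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. With the numbers $\lambda_r$ of Eq. (3.3), let

$$\varphi(x)=\sum_{r=1}^m(2x-\lambda_r)^+,\qquad V(\mathbf e_j,\mathbf e_i)=\varphi\big(\|P\mathbf e_j-\mathbf e_i\|_{(k)}\big),$$

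and extend $V$ bilinearly. The function $\varphi$ is convex, nondecreasing and $\sigma$-Lipschitz. Property 1 follows because $\|P\mathbf z\|_{(k)}\le\|\mathbf z\|_{(k)}$. Property 3 follows from $P\mathbf u=\mathbf u$.

For property 2, fix $i$ and $j$. Let $l$ be a random node with distribution $P\mathbf e_j$, and put $Y=d_k(l,i)$. Then $\mathbb EY=\ell_k(i,j)$ and $\Pr(Y=0)\ge P_{ij}$. The map $\mathbf z\mapsto\varphi(\|\mathbf z\|_{(k)})$ is convex, so Jensen's inequality and Eq. (3.1) give

$$\begin{aligned}V(P\mathbf e_j,P\mathbf e_i)&=\sum_{l,h}P_{lj}P_{hi}\,\varphi\big(\|P\mathbf e_l-\mathbf e_h\|_{(k)}\big)\\&\ge\sum_lP_{lj}\,\varphi\big(\|P(\mathbf e_l-\mathbf e_i)\|_{(k)}\big)\\&\ge\mathbb E\varphi(Y)-\frac\sigma{u_k}\big(P_{kj}+[\mathbf e_i]_k\big).\end{aligned}$$

Also $\|P\mathbf e_j-\mathbf e_i\|_{(k)}\le\mathbb EY$, so $V(\mathbf e_j,\mathbf e_i)\le\varphi(\mathbb EY)$. Hence

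$$\Gamma(\mathbf e_j,\mathbf e_i)\ge\mathbb E\varphi(Y)-\varphi(\mathbb EY).$$

Any integrable random variable $X$ satisfies $\mathbb E[X^+]-(\mathbb EX)^+=\min(\mathbb E[X^+],\mathbb E[X^-])$. For $X=2Y-\lambda_r$ we have $\mathbb E[X^+]\ge\lambda_r\Pr(Y\ge\lambda_r)$ and $\mathbb E[X^-]\ge\lambda_rP_{ij}$. The minimum is therefore at least $\lambda_rP_{ij}\Pr(Y\ge\lambda_r)$. Summing over $r$ yields

$$\Gamma(\mathbf e_j,\mathbf e_i)\ge P_{ij}\,\mathbb E\Big[\sum_{r:\ \lambda_r\le Y}\lambda_r\Big].$$

The right-hand side is nonnegative, and by Eq. (3.3) it is at least $P_{ij}(\mathbb EY-1)$. ∎

We record two consequences. First, property 2 gives

$$R_k(\mathbf y,\mathbf w)\le\Gamma(\mathbf y,\mathbf w)+\|\mathbf w\|_1\qquad\text{for }\mathbf y\in\Omega,\ \mathbf w\ge0,\tag{3.5}$$

since $\sum_jP_{ij}y_j\le1$. Second, for $\mathbf r$ as in Lemma 1 and any vector $\mathbf v$, property 1 and the last part of Lemma 1 give

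$$|V(\mathbf r,\mathbf v)|,\ |V(\mathbf v,\mathbf r)|\le\sigma\beta\,\|\mathbf v\|_1\,R_k(|\mathbf y|,\mathbf w).\tag{3.6}$$

**Remark.** Taking $\mathbf y=\mathbf w=\mathbf u$ and $m=N-1$ in Eq. (3.5) shows that $R_k(\mathbf u,\mathbf u)\le4N-3$ for every primitive chain. This is the source of the scale $1/N$. Away from the stationary state we will use Eq. (3.6), which bounds the error made in evolving $V$ by the same quantity $R_k$ that $V$ controls.

## 4 Stationary State in the Weakly Nonlinear Regime

We first give a stability criterion in terms of the transition matrix at a fixed point.

**Lemma 4.** *Let $\mathbf p^*$ be a fixed point of Eq. (2.1), and suppose that $\Pi(\mathbf p^*)$ has $m$ scales. If $(20m+1)\beta<1$, then the walk is globally exponentially stable.*

*Proof.* We apply Sec. 3 with $P=\Pi(\mathbf p^*)$, $\mathbf u=\mathbf p^*$ and $\sigma=2m$. Take any orbit and put $\boldsymbol\delta(t)=\mathbf p(t)-\mathbf p^*$. Then

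$$\boldsymbol\delta(t+1)=P\boldsymbol\delta(t)+\mathbf r(t),\qquad\mathbf r(t)=\big(\Pi(\mathbf p(t))-P\big)\mathbf p(t).$$

Lemma 1 applies with $x_{ij}=\ln f_{ij}(p_i(t))-\ln f_{ij}(p_i^*)$ and $\mathbf w=|\boldsymbol\delta(t)|$. Fix $T\ge1$, let

$$S=\max_k\sum_{t=0}^{T-1}\frac{|\delta_k(t)|}{p_k^*},\qquad B=\|\boldsymbol\delta(0)\|_1+\|\boldsymbol\delta(T)\|_1,$$

and let $k$ be a node attaining the maximum. Write

$$\mathcal R=\sum_{t=0}^{T-1}R_k\big(\mathbf p(t),|\boldsymbol\delta(t)|\big).$$

Below, $C$ denotes constants that may depend on the network and the bias functions, but not on $T$ or the orbit.

*Step 1: a bound for $S$.* By Eqs. (3.1) and (3.2),

$$\frac{|\delta_k(t)|}{p_k^*}\le\|\boldsymbol\delta(t)\|_{(k)}-\|\boldsymbol\delta(t+1)\|_{(k)}+\beta R_k\big(\mathbf p(t),|\boldsymbol\delta(t)|\big).$$

Summing over $t$ gives

$$S\le\beta\mathcal R+CB.\tag{4.1}$$

*Step 2: a bound for $\mathcal R$.* We suppress $t$ for the moment. We have $\mathbf p=\mathbf p^*+\boldsymbol\delta$ and $|\boldsymbol\delta|=\boldsymbol\delta+2\boldsymbol\delta^-$. Since $\mathbf p\ge0$, we also have $0\le\boldsymbol\delta^-\le\mathbf p^*$. The entries of $\Gamma$ are nonnegative, so

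$$\begin{aligned}\Gamma(\mathbf p,|\boldsymbol\delta|)&=\Gamma(\boldsymbol\delta,\boldsymbol\delta)+\Gamma(\mathbf p^*,|\boldsymbol\delta|)+2\Gamma(\boldsymbol\delta,\boldsymbol\delta^-)\\&\le\Gamma(\boldsymbol\delta,\boldsymbol\delta)+\Gamma(\mathbf p^*,|\boldsymbol\delta|)+2\Gamma(|\boldsymbol\delta|,\mathbf p^*).\end{aligned}\tag{4.2}$$

By the definition of $S$, we have $\sum_{t<T}|\boldsymbol\delta(t)|\le S\mathbf p^*$. Summed over $t$, the last two terms of Eq. (4.2) therefore total at most $3S\,\Gamma(\mathbf p^*,\mathbf p^*)=6\sigma S$. Likewise $\sum_{t<T}\|\boldsymbol\delta(t)\|_1\le S$.

For the first term, the entries of $\boldsymbol\delta(t)$ sum to zero, so Eq. (3.4) reduces to

$$\begin{aligned}\Gamma(\boldsymbol\delta(t),\boldsymbol\delta(t))&=V(P\boldsymbol\delta(t),P\boldsymbol\delta(t))-V(\boldsymbol\delta(t),\boldsymbol\delta(t))\\&=V(\boldsymbol\delta(t+1),\boldsymbol\delta(t+1))-V(\boldsymbol\delta(t),\boldsymbol\delta(t))\\&\quad-V(\mathbf r(t),\boldsymbol\delta(t+1))-V(P\boldsymbol\delta(t),\mathbf r(t)).\end{aligned}$$

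The first difference telescopes, and its sum is at most $CB$. Both $\boldsymbol\delta(t+1)$ and $P\boldsymbol\delta(t)$ have $\ell^1$ norm at most $2$, so by Eq. (3.6) the remaining terms sum to at most $4\sigma\beta\mathcal R$. Combining these estimates with Eq. (3.5), we obtain

$$(1-4\sigma\beta)\,\mathcal R\le(6\sigma+1)S+CB.\tag{4.3}$$

*Step 3: exponential decay.* The hypothesis says that $(10\sigma+1)\beta<1$. Equations (4.1) and (4.3) give $\big(1-(10\sigma+1)\beta\big)S\le CB$, and hence

$$\sum_{t=0}^{T-1}\|\boldsymbol\delta(t)\|_1\le C\big(\|\boldsymbol\delta(0)\|_1+\|\boldsymbol\delta(T)\|_1\big).$$

The right-hand side is at most $4C$, so the series converges and $\boldsymbol\delta(T)\to0$. Letting $T\to\infty$, we find that $\sum_{t\ge0}\|\boldsymbol\delta(t)\|_1\le C\|\boldsymbol\delta(0)\|_1$ for every orbit, where we may take $C>1$.

We finish with the standard argument of Datko [4]. Put $E_t=\sum_{s\ge t}\|\boldsymbol\delta(s)\|_1$. Applying the last bound to the orbit starting at $\mathbf p(t)$ gives $E_t\le C\|\boldsymbol\delta(t)\|_1$. Thus $E_{t+1}=E_t-\|\boldsymbol\delta(t)\|_1\le(1-1/C)E_t$, and

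$$\|\boldsymbol\delta(t)\|_1\le E_t\le C(1-1/C)^t\,\|\boldsymbol\delta(0)\|_1 .$$

This is Eq. (2.2). ∎

To obtain a criterion in terms of the linear walk, we next show that a weak bias adds at most two dyadic scales.

**Lemma 5.** *Let $m_0\ge1$ be an integer with $2^{m_0}>D(\Pi^{(0)})$, and suppose that $(20m_0+41)\beta<1$. Then every fixed point $\mathbf p^*$ satisfies $D(\Pi(\mathbf p^*))\le3D(\Pi^{(0)})$. In particular, $\Pi(\mathbf p^*)$ has $m_0+2$ scales.*

*Proof.* This time we apply Sec. 3 with $P=\Pi^{(0)}$, its stationary vector $\mathbf u$, and $\sigma=2m_0$. Lemma 1 applies to $Q=\Pi(\mathbf p^*)$ with $x_{ij}=\ln f_{ij}(p_i^*)-\ln f_{ij}(0)$ and $\mathbf w=\mathbf p^*$. Let

$$\mathbf r=(Q-P)\mathbf p^*=\mathbf p^*-P\mathbf p^*,\qquad R=\max_kR_k(\mathbf p^*,\mathbf p^*).$$

The vector $\mathbf z=\mathbf p^*-\mathbf u$ satisfies $\mathbf z=P\mathbf z+\mathbf r$. By Eqs. (3.1) and (3.2), $|z_k|/u_k\le\|\mathbf r\|_{(k)}\le\beta R$ for every $k$. Hence

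$$(1-\beta R)\mathbf u\le\mathbf p^*\le(1+\beta R)\mathbf u,\qquad P\mathbf p^*\le(1+\beta R)\mathbf u .$$

Using these bounds and Eq. (3.6), we have for every $k$

$$\begin{aligned}\Gamma(\mathbf p^*,\mathbf p^*)&=-V(\mathbf r,\mathbf p^*)-V(P\mathbf p^*,\mathbf r)+\frac\sigma{u_k}\big([P\mathbf p^*]_k+p_k^*\big)\\&\le2\sigma\beta R+2\sigma(1+\beta R).\end{aligned}$$

Equation (3.5) then gives $R\le2\sigma+1+4\sigma\beta R$, so

$$\beta R\le\frac{(4m_0+1)\beta}{1-8m_0\beta}\le\frac{4m_0+1}{12m_0+41}<\frac13 .$$

It follows that $\mathbf u\le\frac32\mathbf p^*$ and that $\beta R_k(\mathbf u,\mathbf p^*)\le\frac12$ for all $k$.

Now fix $i$ and $l$, and put $\mathbf v(s)=Q^s(\mathbf e_i-\mathbf e_l)$. Let $X=\max_k\sum_{s\ge0}|v_k(s)|/u_k$, which is finite because $Q$ is primitive. Since $\mathbf v(s+1)=P\mathbf v(s)+(Q-P)\mathbf v(s)$, Eqs. (3.1) and (3.2) give

$$\frac{|v_k(s)|}{u_k}\le\|\mathbf v(s)\|_{(k)}-\|\mathbf v(s+1)\|_{(k)}+\beta R_k(|\mathbf v(s)|,\mathbf p^*).$$

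Summing over $s$ and using $\sum_s|\mathbf v(s)|\le X\mathbf u$, we obtain $X\le D(P)+X/2$. Thus, for every $k$,

$$\sum_{s\ge0}\frac{|v_k(s)|}{p_k^*}\le\frac32X\le3D(P).$$

This proves the bound on $D(Q)$. The last claim follows from Lemma 2. ∎

We can now prove the main result.

**Theorem 1 (Size of the Weakly Nonlinear Regime).** *Consider the nonlinear random walk (2.1) on any primitive network with $N$ nodes, and let $H=\log_2(16\tau/p_{\min})$. If*

$$L\le\max\left\{\frac1{20N},\ \frac1{21H}\right\},$$

*then the walk has a unique stationary state and is globally exponentially stable. For exponential bias this holds with $L=|\alpha|$.*

*Proof.* Let $\mathbf p^*$ be a fixed point. Suppose first that $L\le1/(20N)$. By Lemma 2, $\Pi(\mathbf p^*)$ has $m=N-1$ scales, and

$$(20m+1)\beta\le\Big(1-\frac{19}{20N}\Big)e^{1/(10N)}<1 .$$

So Lemma 4 applies.

Suppose next that $L\le1/(21H)$. By the definition of $\tau$, each application of $(\Pi^{(0)})^\tau$ at least halves the $\ell^1$ norm of a zero-sum vector. Each entry of such a vector is at most half its $\ell^1$ norm in absolute value. Hence

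$$\big|[(\Pi^{(0)})^s(\mathbf e_i-\mathbf e_l)]_k\big|\le2^{-\lfloor s/\tau\rfloor},\qquad D(\Pi^{(0)})\le\frac{2\tau}{p_{\min}}=2^{H-3}.$$

We have $H\ge5$ because $p_{\min}\le1/2$. The integer $m_0=\lfloor H\rfloor-2$ satisfies $2^{m_0}>D(\Pi^{(0)})$, and

$$(20m_0+41)\beta\le\frac{20H+1}{21H}\,e^{2/(21H)}\le\frac{101}{105}\,e^{2/105}<1 .$$

By Lemma 5, $\Pi(\mathbf p^*)$ has $m=m_0+2$ scales. Since $20m+1=20m_0+41$, Lemma 4 applies again. ∎

**Remark.** Suppose, as in [15], that every entry of $(\Pi^{(0)})^n$ is at least $\epsilon$. Then $p_{\min}\ge\epsilon$, and $n$ steps contract zero-sum vectors by a factor $1-N\epsilon$. Thus $\tau\le n\lceil1/(N\epsilon)\rceil\le2n/(N\epsilon)$, and

$$H\le\log_2\frac{32\,n}{N\epsilon^2}.\tag{4.4}$$

The admissible bias, which is linear in $\epsilon/n$ in the condition $|\alpha|<N\epsilon/(2n)$, is now only inverse logarithmic in $n$ and $1/\epsilon$. The constants $C$ and $\rho$ in Eq. (2.2) still depend on the network, as they do for $L=0$.

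For the undirected, unweighted networks on which [15] concentrates, the second bound has a form that involves only $N$.

**Corollary 1.** *On every connected, non-bipartite simple graph with $N$ nodes, the walk with exponential bias is globally exponentially stable for $|\alpha|\le1/(126\log_2(2N))$.*

*Proof.* The linear walk is reversible and $p_{\min}\ge N^{-2}$. By the Landau–Odlyzko bound (Appendix A), its eigenvalues other than $1$ have modulus at most $1-N^{-3}$. The usual $\ell^2$ estimate for reversible chains gives

$$\|(\Pi^{(0)})^s(\mathbf e_i-\mathbf e_j)\|_1\le2p_{\min}^{-1/2}(1-N^{-3})^s\le2Ne^{-s/N^3}.$$

Hence $\tau\le N^4$ and $H\le\log_2(16N^6)\le6\log_2(2N)$. ∎

## 5 Multistability and Oscillations for Small Bias

We now show that Theorem 1 is optimal up to a constant factor, already for exponential bias on unweighted networks. Our networks are built from a familiar source of exponentially long hitting times: a directed path on which each step may send the walker back to the start. A small bias at the start acts once at every step, so its effect is multiplied by the length of the path.

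Both signs of $\alpha$ lead to one system of equations in the unknowns $x_0,\dots,x_K$ and $y_0,\dots,y_K$:

$$x_r=\frac{x_{r-1}}{1+e^{A_r}},\quad y_r=\frac{y_{r-1}}{1+e^{B_r}}\quad(1\le r\le K),\qquad x_K=y_K,\qquad\sum_{r=0}^Kc_r(x_r+y_r)=1 .\tag{5.1}$$

Here $c_1=\dots=c_{K-1}=1$, and the remaining coefficients are

$$\begin{array}{lllll}\alpha>0:&A_r=\alpha(x_0-x_r),&B_r=\alpha(y_0-y_r),&c_0=2,&c_K=1;\\[2pt]\alpha<0:&A_r=\alpha(y_0-y_r),&B_r=\alpha(x_0-x_r),&c_0=1,&c_K=\tfrac12 .\end{array}$$

**Lemma 6.** *If $16/K\le|\alpha|\le1/10$, then Eq. (5.1) has a nonnegative solution with $x_0-y_0\ge1/6$.*

*Proof.* Let $\mathcal C$ be the set of nonnegative $(\mathbf x,\mathbf y)$ that satisfy the last two equations of (5.1) and $x_0-y_0\ge1/6$. This set is nonempty, compact and convex. On $\mathcal C$ all coordinates are at most $1$, and $\sum_{r=1}^K|x_r-y_r|\le1$.

Given a point of $\mathcal C$, compute $A_r$ and $B_r$ and hold them fixed. Then Eq. (5.1) is a linear system with a unique solution $(\tilde{\mathbf x},\tilde{\mathbf y})$, which is positive and depends continuously on the point. By Brouwer's theorem it suffices to show that $\tilde x_0-\tilde y_0\ge1/6$.

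We have $|A_r|,|B_r|\le1/10$. On $[-1/10,1/10]$, both $1/(1+e^v)$ and the derivative of $\psi(v)=\ln(1+e^v)$ lie in $[0.475,0.525]$. For either sign of $\alpha$,

$$A_r-B_r=|\alpha|\big((x_0-y_0)-(x_r-y_r)\big).$$

The equation $\tilde x_K=\tilde y_K$ and the mean value theorem now give

$$\ln\frac{\tilde x_0}{\tilde y_0}=\sum_{r=1}^K\big(\psi(A_r)-\psi(B_r)\big)\ge|\alpha|\Big(\frac{0.475\,K}{6}-0.525\Big)>1.2 .$$

The normalization gives

$$1\le(\tilde x_0+\tilde y_0)\Big(2+\sum_{r\ge1}0.525^r\Big)\le3.11\,(\tilde x_0+\tilde y_0).$$

Therefore

$$\tilde x_0-\tilde y_0=(\tilde x_0+\tilde y_0)\tanh\Big(\frac12\ln\frac{\tilde x_0}{\tilde y_0}\Big)\ge\frac{\tanh0.6}{3.11}>\frac16 .\qquad∎$$

**Definition (The Networks $G_K^\pm$).** All links below have weight one.

- The network $G_K^+$ has the $2K+4$ nodes $h,g_0,\dots,g_K$ and $h',g_0',\dots,g_K'$. Its links are $h\to g_0$, $g_K\to h'$, and $g_{r-1}\to h$, $g_{r-1}\to g_r$ for $1\le r\le K$, together with the links obtained by exchanging primed and unprimed nodes.
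- The network $G_K^-$ has the $2K+1$ nodes $h_0,\dots,h_K$ and $g_1,\dots,g_K$. Its links are $h_K\to h_0$, and $h_{r-1}\to g_r$, $g_r\to h_0$, $g_r\to h_r$ for $1\le r\le K$.

Both networks are strongly connected and have out-degrees at most two. The first has cycles of lengths $2$ and $3$, and the second has cycles of lengths $2$ and $2K+1$. Hence both are primitive.

**Theorem 2 (Failure of Stability at Bias of Order $1/N$).** *Let $K\ge160$, and consider the walk with exponential bias.*

1. *If $16/K\le\alpha\le1/10$, the walk on $G_K^+$ has at least two stationary states.*
2. *If $-1/10\le\alpha\le-16/K$, the walk on $G_K^-$ has an orbit of minimal period two.*

*Proof.* Let $(\mathbf x,\mathbf y)$ be the solution given by Lemma 6.

For part 1, place mass $x_0$ at $h$ and $x_r$ at $g_r$ for $0\le r\le K$. Place $\mathbf y$ on the primed nodes in the same way. By Eq. (5.1) this is a probability vector. A walker at $g_{r-1}$ moves to $g_r$ with probability $1/(1+e^{A_r})$. After one step, $g_r$ therefore again carries mass $x_r$ for $r\ge1$, and $g_0$ receives the mass $x_0$ from $h$. The mass arriving at $h$ is

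$$\sum_{r=1}^K(x_{r-1}-x_r)+y_K=x_0 .\tag{5.2}$$

The primed nodes are treated in the same way, so this state is stationary. Exchanging primed and unprimed nodes gives another stationary state, which is different because $x_0\ne y_0$.

For part 2, let $\mathbf p$ have mass $x_r$ at $h_r$ and $y_{r-1}$ at $g_r$. Let $\mathbf q$ have mass $y_r$ at $h_r$ and $x_{r-1}$ at $g_r$. Both are probability vectors by Eq. (5.1). Starting from $\mathbf q$, node $g_r$ receives $y_{r-1}$, and node $h_r$ with $r\ge1$ receives

$$\frac{x_{r-1}}{1+e^{\alpha(y_0-y_r)}}=x_r .$$

Node $h_0$ receives the amount in Eq. (5.2). Hence $\Pi(\mathbf q)\mathbf q=\mathbf p$, and by symmetry $\Pi(\mathbf p)\mathbf p=\mathbf q$. Finally, $\mathbf p\ne\mathbf q$ because $x_0\ne y_0$. ∎

Let $\alpha_+(N)$ be the supremum of all $a$ such that the walk with exponential bias is globally exponentially stable for every $\alpha\in[0,a]$, on every primitive network with at most $N$ nodes. Define $\alpha_-(N)$ in the same way using $[-a,0]$.

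**Corollary 2.** *For all $N\ge330$,*

$$\frac1{20N}\le\alpha_\pm(N)\le\frac{33}N .$$

*The same bounds hold if only unweighted directed networks are allowed.*

*Proof.* The lower bound follows from Theorem 1. For the upper bound take $K=\lfloor(N-4)/2\rfloor$. Both $G_K^\pm$ have at most $N$ nodes, and $16/K\le32/(N-5)\le33/N\le1/10$. Theorem 2 therefore applies at $\alpha=\pm33/N$. ∎

**Remark.** The logarithmic bound in Theorem 1 is also optimal up to a constant factor. Let $N$ now be the number of nodes of $G_K^\pm$. These networks contain a cycle of length two, so the Dulmage–Mendelsohn bound (Appendix A) allows $n=3N-4$. Since the out-degrees are at most two, we may take $\epsilon=2^{-n}$, and Eq. (4.4) gives $H\le6N$. Stability thus fails at $|\alpha|=16/K\le33/N\le198/H$.

## 6 Discussion

We have shown that the weakly nonlinear regime of a random walk on a primitive network with $N$ nodes always contains the interval $|\alpha|\le1/(20N)$, and that in the worst case it extends no further than a constant multiple of this in either direction. Bottlenecks, nearly periodic structure and extreme weights can make convergence arbitrarily slow. Within this interval they cannot produce multistability, oscillations or chaos. When $\tau$ and $1/p_{\min}$ are polynomial in $N$, the regime has size at least of order $1/\log N$.

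Our optimality statements concern the worst case over directed networks. On a particular network the regime may be much larger, and on very rapidly mixing networks, such as complete graphs, a direct contraction estimate gives a larger range than Theorem 1. We do not claim that Corollary 1 is optimal for undirected networks.

Several questions remain. Do $N\alpha_+(N)$ and $N\alpha_-(N)$ converge, and are the limits equal? Which networks are extremal? Our argument uses the fact that the bias on a link depends only on the occupation of its destination. What replaces $1/N$ when it may depend on the entire distribution?

## Appendix A: Quoted Results

**Brouwer's Fixed Point Theorem** (see [8]). A continuous map of a nonempty compact convex subset of $\mathbb R^d$ into itself has a fixed point.

**Landau–Odlyzko Bound** [11]. For the unbiased random walk on a connected simple graph with $N$ nodes, every eigenvalue other than $1$ and $-1$ has modulus at most $1-N^{-3}$. The eigenvalue $-1$ occurs only when the graph is bipartite.

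**Dulmage–Mendelsohn Bound** [5] (see also [6]). If $A$ is a primitive $N\times N$ matrix whose network has a shortest directed cycle of length $s$, then $A^{N+s(N-2)}$ is strictly positive.

The last two results are used only in Corollary 1 and in the final remark of Sec. 5.
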